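\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OF}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Uniform test vectors and central $L$-values for GL(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

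\begin{document}
\maketitle

\begin{abstract}
File, Martin and Pitale found test vectors for Waldspurger functionals on $\GL_2$ that are specified by conductors alone when $c(\pi)\le c(\Omega)$. They left open whether such vectors always exist. We construct them in a range twice as long, for every central character and residue characteristic, and extend their central-value formula to this range. In residue characteristic at least $5$ we show that the range is sharp, even if arbitrary compact subgroups are allowed. When the residue field is $\F_p$ with $p\ge5$ and the central character is trivial, we determine all pairs of conductors for which such test vectors exist.
\end{abstract}

\section{Introduction}

\subsection{Global results}

Let $L/F$ be a quadratic extension of number fields, with quadratic character $\eta$. Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_F)$ with trivial central character. Let $\Omega$ be a character of $\A_L^\times/L^\times\A_F^\times$ with $\epsilon(1/2,\pi_L\otimes\Omega)=1$. By \cite{Wal,Tun,Sai}, there is exactly one quaternion algebra $D\supset L$ such that the transfer $\pi'$ of $\pi$ to $D^\times$ has a nonzero $\Omega_v$-equivariant functional at every place. Waldspurger's formula expresses the squared absolute value of
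\[
P_D(\phi)=\int_{\A_F^\times L^\times\backslash\A_L^\times}\phi(t)\Omega^{-1}(t)\,dt,\qquad \phi\in\pi',
\]
in terms of $L(1/2,\pi_L\otimes\Omega)$ and local integrals.

An explicit version requires a test vector at each place. Gross and Prasad \cite{GP} supplied one when $\pi_v$ and $\Omega_v$ are not both ramified, which led to the formula of Martin and Whitehouse \cite{MW}. File, Martin and Pitale \cite{FMP} allowed joint ramification, provided that $c(\pi_v)\le c(\Omega_v)$ at the non-split places where it occurs. Here $c(\pi_v)$ is the conductor exponent, and $c(\Omega_v)$ is the least $c$ such that $\Omega_v$ is trivial on the units congruent to $1$ modulo $\varpi_v^c$. Writing $e_v$ for the ramification index of $L_v/F_v$, we need only the following.
\begin{equation}\label{hyp}
\text{If $v<\infty$ is non-split and $c(\pi_v),c(\Omega_v)>0$, then } c(\pi_v)\le 2c(\Omega_v)+e_v-2 .
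\end{equation}

We keep the normalizations of \cite{FMP}, so measures are products of local Tamagawa measures. Let $\Delta,\Delta_L$ be the absolute discriminants, and put $C(\Omega)=\prod_v q_v^{2c(\Omega_v)}$. Let $S(\pi),S(\Omega)$ be the sets of finite places where $\pi,\Omega$ ramify. Let $S_0$ be the set of places where $c(\pi_v)\ge2$ or $(c(\pi_v),c(\Omega_v),e_v)=(1,0,2)$. Let $C_v(L,\pi,\Omega)$ be the archimedean constants of \cite[\S7]{FMP}.

\begin{theorem}\label{global}
Assume \eqref{hyp}, and let $\phi\in\pi'$ be the test vector of Section \ref{sec:global}. Then
\begin{multline*}
\frac{|P_D(\phi)|^2}{(\phi,\phi)}=\frac12\sqrt{\frac{\Delta}{C(\Omega)\Delta_L}}\,
L_{S(\Omega)}(1,\eta)\,L_{S(\pi)\cup S(\Omega)}(1,\eta)\,L_{S(\pi)\cap S(\Omega)}(1,1_F)\,L^{S(\pi)}(2,1_F)\\
\times\prod_{v\in S(\pi)\smallsetminus S(\Omega)}e_v\prod_{v\mid\infty}C_v(L,\pi,\Omega)\cdot
\frac{L^{S_0}(1/2,\pi_L\otimes\Omega)}{L^{S_0}(1,\pi,\mathrm{Ad})}.
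\end{multline*}
\end{theorem}

Cai, Shu and Tian \cite{CST} have a formula with no ramification hypothesis. At a non-split place with $c(\Omega_v)<c(\pi_v)$, their vector is the $\Omega_v$-eigenvector of the torus. Ours is the fixed vector of an Eichler order that depends only on the two conductors. The main work of this paper is to decide how far a description of this kind can go.

\subsection{Local results}

Now let $F$ be a $p$-adic field with integers $\OF$, maximal ideal $\p=\varpi\OF$ and residue field $\F_q$. The split torus is treated in \cite{FMP}, so let $L/F$ be a quadratic field extension, with ramification index $e$. Embed $T=L^\times$ in $\GL_2(F)$. Let $\pi$ be an infinite-dimensional irreducible admissible representation with central character $\omega=\Omega|_{F^\times}$. Then $\dim\Hom_T(\pi,\Omega)\le1$ by \cite{Wal}. If $\ell$ is a nonzero element, a \emph{test vector} is a $\phi\in\pi$ with $\ell(\phi)\ne0$.

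We say that a compact group $K$ \emph{picks out a test vector} if $\dim\pi^K=1$ and $\ell(\pi^K)\neq0$. The problem posed in \cite[\S1]{FMP} is to find such a $K$ depending only on ramification data. Let $a(\Omega)$ be the usual conductor exponent of $\Omega$ on $L^\times$, and define the \emph{critical conductor}
\[
c^*(\Omega)=2a(\Omega)\ \text{ if } e=1,\qquad c^*(\Omega)=a(\Omega)+1\ \text{ if } e=2 .
\]
If $L/F$ is at most tamely ramified, this is the conductor exponent of the theta lift of $\Omega$. If $\omega=1$ and $c(\Omega)>0$, it equals $2c(\Omega)+e-1$.

\subsubsection{Below the critical conductor}

\begin{theorem}\label{below}
Let $F$ and $\omega$ be arbitrary, and suppose $2\le c(\pi)<c^*(\Omega)$. Then $\Hom_T(\pi,\Omega)\neq0$. An explicit conjugate of $K_1(\p^{c(\pi)})$, depending only on $c(\pi)$, $a(\Omega)$ and $c(\omega)$, picks out a test vector. The local integral of this vector is given by \eqref{period}, and depends only on the same three integers.
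\end{theorem}

The case $c(\pi)=1\le c(\Omega)$ is contained in \cite[Theorem 1.7]{FMP}. Our proof does not use the classification of representations.

For an order $R\subset M_2(F)$, let $c(R)$ be the least $c$ with $\OF+\varpi^c\OF_L\subset R$. It is asked in \cite[\S1]{FMP} whether Eichler orders other than the one used there, with the same invariants, also pick out test vectors.

\begin{corollary}\label{eichler}
Let $\omega=1$ and $c(\pi)\ge2$. Let $R=R_1\cap R_2$ be an Eichler order of reduced discriminant $\p^{c(\pi)}$, with $R_1,R_2$ maximal and $c(R_1)=c(\Omega)>c(R_2)$. Then $R^\times$ picks out a test vector.
\end{corollary}

Theorem \ref{unram} with $n=2c$ shows that this can fail when $c(R_1)=c(R_2)$.

\subsubsection{At and above the critical conductor}

Take $\omega=1$ and fix $n,c\ge1$. An \emph{$(n,c)$-pair} is a pair $(\pi,\Omega)$ with $\pi$ unitary, $c(\pi)=n$, $c(\Omega)=c$ and $\Hom_T(\pi,\Omega)\ne0$. A compact subgroup of $\PGL_2(F)$ is \emph{uniform} if it picks out a test vector for every $(n,c)$-pair. We work in $\PGL_2(F)$ so that ramified tori are allowed. By Theorem \ref{below} and \cite{FMP}, uniform subgroups exist when $n<2c+e-1$.

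\begin{theorem}\label{unram}
Let $q\geq5$ be odd, $L/F$ unramified and $n\ge2c$. If $n$ is odd, there are no $(n,c)$-pairs. If $n$ is even, there is no uniform subgroup.
\end{theorem}

\begin{theorem}\label{ram}
Let $p\ge5$, $L/F$ ramified, $c\ge2$ and $n=2c+1$. Then there is no uniform subgroup.
\end{theorem}

Thus Theorem \ref{below} is sharp for both kinds of torus, and the problem of \cite{FMP} has a negative answer in general. Past the critical conductor, however, a short list of subgroups is enough.

\begin{theorem}\label{above}
Let $p$ be odd. Suppose $n>2c+e-1$ or $(e,n,c)=(2,3,1)$. There is an explicit list of $\frac2e[\F_q:\F_p]$ compact open subgroups, depending only on $L$ and $n$, such that for each $(n,c)$-pair one of them picks out a test vector.
\end{theorem}

When $q=p$, the list has one member if $L/F$ is ramified. It has two if $L/F$ is unramified, which is optimal for $p\ge5$ and $n$ even. Together these theorems give a complete answer over such fields, in particular over $\mathbb Q_p$.

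\begin{corollary}
Let $q=p\ge5$. A uniform subgroup exists for $(n,c)$ except in exactly two cases:
\begin{enumerate}
\item $L/F$ is unramified and $n\ge 2c$ is even;
\item $L/F$ is ramified and $n=2c+1\ge5$.
\end{enumerate}
\end{corollary}

For $L/F$ ramified and $q>p$, we do not decide whether the list in Theorem \ref{above} can be replaced by a single subgroup. We also make no sharpness claim for $p=2$, for $q=3$, or for ramified $L/F$ with $p=3$.

\subsubsection{Relation to earlier work}

The range of Theorem \ref{below} was anticipated, in terms of the conductor of the theta lift, by Hu and Nelson \cite[\S1.1]{HN} and by Hu, Shu and Yin \cite[\S1.1]{HSY}. They remark that the method of \cite{FMP} should reach it. We know of no written proof in this generality. Vatsal \cite{Vat} simplified the case of highly ramified $\Omega$, and treated principal series, Steinberg representations, and depth zero supercuspidals over $\mathbb Q_p$.

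For $c(\pi)\ge c^*(\Omega)$, test vectors have been found among twisted newvectors \cite{Hu} and minimal vectors \cite{HN}. Burungale, He, Kobayashi and Ota \cite{BHKO} obtain them from newvectors for certain supercuspidals and $\Omega=1$, by varying the embedding. Particular translates of the newvector are shown to fail in \cite{Hu,HSY,Vat}. Theorems \ref{unram} and \ref{ram} rule out all compact subgroups, which requires finding the structure of a subgroup from the dimensions of its fixed spaces.

Our use of characters of congruence subgroups to locate eigenvectors follows the coadjoint orbit viewpoint of \cite{HN}. The two-term cancellation that we avoid in Theorem \ref{above} was observed in \cite{HSY}.

\subsection{Outline}

Section \ref{sec:setup} contains the local setup. Section \ref{sec:below} proves Theorem \ref{below} and Corollary \ref{eichler}, and uses only Section \ref{sec:notation}. Theorems \ref{unram}, \ref{ram} and \ref{above} are proved in Sections \ref{sec:unram}, \ref{sec:ram} and \ref{sec:above}. Section \ref{sec:global} deduces Theorem \ref{global}.

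\section{Local setup}\label{sec:setup}

\subsection{Subgroups and representations}\label{sec:notation}

Let $v$ be the normalized valuation of $F$, extended to $L$ with values in $\frac1e\Z$. Write $z\mapsto\bar z$, $N$ and $\mathrm{Tr}$ for the conjugation, norm and trace of $L/F$. The group $K_1(\p^n)$ consists of the matrices in $\GL_2(\OF)$ with bottom row congruent to $(0,1)$ modulo $\p^n$. The group $K_0(\p^n)$ is defined by the condition on the lower left entry alone. For $n=c(\pi)$, the space $\pi^{K_1(\p^n)}$ is a line, spanned by the newvector, and $\pi^{K_1(\p^{n-1})}=0$ \cite{Cas}.

If $\pi$ is unitary and $\Hom_T(\pi,\Omega)\ne0$, then $\pi$ has an $\Omega$-eigenvector $\phi_\Omega$, unique up to scalars, and we may take $\ell(\phi)=\langle\phi,\phi_\Omega\rangle$. We often use the following remark: if an eigenvector of a group $H$ is not orthogonal to $\pi^K$, then its character is trivial on $H\cap K$.

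\subsection{The torus and its filtration}

In the rest of this section, and in Sections \ref{sec:unram}--\ref{sec:above}, $p$ is odd and $\pi$ is a unitary representation of $G=\PGL_2(F)$. We write $T$ for $L^\times/F^\times$.

Write $L=F(\ii)$ with $\ii^2\in F$ and $v(\ii)\in\{0,\frac12\}$. Then $M_2(F)=L\oplus L\jj$, where $\jj^2=1$ and $\jj z=\bar z\jj$. Put $v(z+z'\jj)=\min(v(z),v(z'))$. The elements with $v\ge0$ form a chain order. The image $G_0$ of its normalizer is the stabilizer of the point of the Bruhat--Tits tree fixed by $T$. This point is a vertex if $e=1$, and the midpoint of an edge if $e=2$.

The trace zero matrices form $\g=F\ii\oplus L\jj$. Let $\g_s$ and $\g_{s+}$ be defined by $v\ge s$ and $v>s$, and put $\gb_s=\g_s/\g_{s+}$. For $s>0$, the image $G_s$ of $1+\g_s$ is a normal pro-$p$ subgroup of $G_0$, and $G_s/G_{s+}\cong\gb_s$. An element of $G_s\smallsetminus G_{s+}$ has \emph{level} $s$, and its image in $\gb_s$ is its \emph{leading term}. Commutators induce the Lie bracket on leading terms. For a subgroup $H\subset G_0$ put $H_s=H\cap G_s$. A character $\Omega$ of $T$ of conductor $c\ge1$ is trivial on $T_{s+}$ but not on $T_s$, where $s=c^*(\Omega)/2-1$.

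Fix a character $\psi$ of $F$ trivial on $\p$ but not on $\OF$. The characters of $G_s/G_{s+}$ are
\[
\psi_\beta(1+X)=\psi(\tr\,\beta X),\qquad\beta\in\gb_{-s}.
\]
The square $\beta^2$ is a scalar, well defined modulo elements of valuation $>-2s$. Call $\beta$ \emph{nondegenerate} if $\beta^2\neq0$. Since $(z\jj)^2=N(z)$, every nonzero $\beta$ coming from $L\jj$ is nondegenerate.

Let $n\ge3$ and put
\[
r=n/2-1 .
\]
We quote two standard facts.

\medskip\noindent
\textbf{(A)} If $c(\pi)=n$, then $\pi$ has normalized level $r$ \cite[A.3]{Hen}. If $\pi$ contains $\psi_\beta$ with $\beta\in\gb_{-s}$ and $s\in\frac1e\Z_{>0}$, then $s\ge r$, with equality exactly when $\beta$ is nondegenerate. In that case $\delta(\pi)=\beta^2$ depends only on $\pi$ \cite[\S\S11--12]{BH}. For $\beta\in\gb_{-r}$, we write $\pi_\beta$ for the $\psi_\beta$-eigenspace of $G_r$.

\medskip\noindent
\textbf{(B)} Suppose $e=1$ and $n$ is even, or $e=2$ and $n$ is odd. The $\beta\in\gb_{-r}$ with a given square $\delta\ne0$ form one $G_0$-orbit $\mathcal O_\delta$. Call an irreducible representation $\rho$ of $G_0/G_{r+}$ \emph{regular} if it contains a nondegenerate $\psi_\beta$. Then $\dim\rho_\beta=q^{\lceil r\rceil-1}$, and $\rho=\pi^{G_{r+}}$ for a unitary $\pi$ of conductor $n$. If $\beta^2$ is not a square, then $\pi=c\text{-}\Ind_{G_0}^G\rho$ is supercuspidal. Otherwise we may take $\pi=\chi\times\chi^{-1}$, with $c(\chi)=n/2$ and $\chi(\varpi)=1$. All such principal series arise in this way. See \cite[\S15]{BH} and \cite{Sta}.

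\subsection{Eigenvectors of the torus}

For a compact subgroup $K\subset G$, put
\[
W=W(K)=\{\beta\in\gb_{-r}:\psi_\beta\text{ is trivial on }K\cap G_r\}.
\]

\begin{lemma}\label{eigen}
Let $(\pi,\Omega)$ be an $(n,c)$-pair with $n\geq3$ and $n\ge c^*(\Omega)$. Then $r\in\frac1e\Z$, and $\phi_\Omega$ lies in the sum of the $\pi_\beta$ with $\beta^2=\delta(\pi)$ and $\psi_\beta|_{T_r}=\Omega|_{T_r}$. If $\ell(\pi^K)\ne0$, then one of these $\beta$ lies in $W$.
\end{lemma}

\begin{proof}
Let $s\in\frac1e\Z$ be minimal such that $G_{s+}$ fixes $\phi_\Omega$. Then $s\geq r$, and $\phi_\Omega$ has a component under $G_s$ with $\beta\ne0$. If $s>r$, then $T_s$ fixes $\phi_\Omega$. So $\beta$ comes from $L\jj$ and is nondegenerate, contrary to (A). Hence $s=r$. The rest follows from (A) and the remark in Section \ref{sec:notation}.
\end{proof}

Let $\kappa\in L\jj$ with $v(\kappa)=-r$, and put $\sigma=\ii\kappa$. The elements $\ii,\kappa,\sigma$ anticommute in pairs. Let $S\subset G_0$ be the maximal compact subgroup of $F[\sigma]^\times/F^\times$.

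\begin{lemma}\label{free}
Let $\beta=b\kappa\in\gb_{-r}$ with $b\in\F_q^\times$.
\begin{enumerate}
\item If $t\in T$ has level $s$ with $0<s<r$, there is $h\in S_{r-s}$ with $\psi_\beta([h,t])\ne1$. The same holds with $S$ and $T$ interchanged.
\item The stabilizer of $\beta$ in $T$ is $T_{0+}$, and in $S$ it is $S_{0+}$.
\item If $\pi_\beta\ne0$, it contains every character of $T_{0+}/T_r$ and every character of $S_{0+}/S_r$. Hence every character of $T/T_r$ occurs in $\sum_{t\in T}\pi_{t\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t=1+y\ii$ and $h=1+y'\sigma$ with $u=yy'\ii^2\kappa^2$ a unit. Their levels add up to $r$, and $\psi_\beta([h,t])=\psi(-4bu)$. Varying $y'$, or $y$, gives (1).

For (2), note that $t\kappa t^{-1}=(t/\bar t)\kappa$, and that $v(t/\bar t-1)>0$ exactly when $t\in T_{0+}$. The same computation applies in $F[\sigma]$.

The group $G_{0+}$ preserves $\pi_\beta$, and $T_r$ and $S_r$ act trivially on it. By (1), conjugation by $h$ multiplies the trace of $t\in T_{0+}\smallsetminus T_r$ on $\pi_\beta$ by a scalar other than $1$. So this trace is $0$, and $\pi_\beta$ is a multiple of the regular representation of $T_{0+}/T_r$. The same holds for $S$. The last claim follows from (2) by induction from $T_{0+}$ to $T$.
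\end{proof}

\subsection{A trace identity}

We now place ourselves in the setting of (B).

\begin{lemma}\label{restrict}
Let $\rho\subset\pi$ be regular and contain $\Omega$, and suppose $K$ picks out a test vector for $(\pi,\Omega)$. If $\pi$ is supercuspidal or $K\subset G_0$, then $\rho^{K\cap G_0}$ is a line on which $\ell$ is nonzero.
\end{lemma}

\begin{proof}
Since $\phi_\Omega\in\rho$, the orthogonal projection of $\pi^K$ to $\rho$ is fixed by $K\cap G_0$ and is not killed by $\ell$. If $\pi=c\text{-}\Ind_{G_0}^G\rho$, summation over $K/(K\cap G_0)$ embeds $\rho^{K\cap G_0}$ in $\pi^K$. If $K\subset G_0$, then $\rho^K\subset\pi^K$.
\end{proof}

Let $G_{r+}\subset K\subset G_0$. Write $G_\beta$ for the stabilizer of $\beta$ in $G_0$. For $\beta\in W$, let $\lambda_\beta$ be the character of $(K\cap G_\beta)G_r$ that is trivial on $K\cap G_\beta$ and equals $\psi_\beta$ on $G_r$. Its values are $p$-th roots of unity.

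\begin{proposition}\label{trace}
Suppose $\dim\rho^K=1$ for every regular $\rho$. Let $\beta$ be nondegenerate and $k\in G_\beta\smallsetminus G_r$. Then
\begin{equation}\label{traceid}
\sum_g\lambda_{g^{-1}\beta}(g^{-1}kg)=0,
\end{equation}
where $g$ runs over the cosets in $G_0/KG_r$ with $g^{-1}\beta\in W$ and $g^{-1}kg\in KG_r$. Moreover:
\begin{enumerate}
\item $[KG_r:G_r]=q^{\lceil r\rceil-1}\,|W\cap\mathcal O_\delta|$ for every $\delta\neq0$;
\item no nontrivial element of $K/G_{r+}$ of order prime to $p$ fixes a nondegenerate element of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_\beta$ be the $\psi_\beta$-eigenspace of $\C[G_0/K]$. This representation is induced from the representation $\C[KG_r/K]$ of $KG_r$. The latter is a sum of lines indexed by $W$, on which the stabilizers act by the characters $\lambda$. So, for any $k\in G_\beta$, the sum in \eqref{traceid} is the trace of $k$ on $M_\beta$.

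By hypothesis, $M_\beta=\bigoplus_\rho\rho_\beta$. By Clifford theory, the nonzero $\rho_\beta$ are the irreducible representations of $G_\beta/G_{r+}$ lying over $\psi_\beta$, each taken once. They all have dimension $d=q^{\lceil r\rceil-1}$. Hence
\[
M_\beta^{\oplus d}\cong\Ind_{G_r}^{G_\beta}\psi_\beta ,
\]
and the character of the right side vanishes outside $G_r$. This proves \eqref{traceid}.

For $k=1$, the sum equals $[G_\beta:G_r]\,|W\cap\mathcal O_{\beta^2}|/[KG_r:G_r]$, while $\dim M_\beta=[G_\beta:G_r]/d$. This gives (1). If $k\in K$ has order prime to $p$ modulo $G_{r+}$ and fixes $\beta\in W$, then every term of \eqref{traceid} equals $1$, and the term $g=1$ occurs. This gives (2).
\end{proof}

\section{Translates of the newvector}\label{sec:below}

Here $p$ and $\omega$ are arbitrary, and $\pi$ need not be unitary. Let $n=c(\pi)\ge2$ and $K_1=K_1(\p^n)$. Let $\phi\in\pi$ and $\tilde\phi\in\tilde\pi$ be newvectors with $\langle\phi,\tilde\phi\rangle=1$, and put $\Phi(g)=\langle\pi(g)\phi,\tilde\phi\rangle$. This function is bi-$K_1$-invariant. In particular, its restriction to $\GL_2(\OF)$ depends only on the bottom row modulo $\p^n$. We move the torus instead of the vector.

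\begin{proposition}\label{newvec}
Let $\gamma\in L\smallsetminus F$ satisfy $v(N\gamma)>n$. Suppose $\Omega$ is trivial on $1+\OF\gamma$ but not on $1+\p^{-1}\gamma$. Embed $L$ in $M_2(F)$ by
\[
\gamma\mapsto\mat{\tau}{b}{\varpi^n}{0},\qquad \tau=\mathrm{Tr}\,\gamma,\quad b=-\varpi^{-n}N\gamma .
\]
If $T/F^\times$ has volume $1$, then
\begin{equation}\label{period}
\int_{T/F^\times}\Phi(t)\Omega^{-1}(t)\,dt=\frac1{[L^\times:F^\times\OF[\gamma]^\times]}\times
\begin{cases}(1-q^{-1})^{-1}&\text{if }c(\omega)<n,\\ 1&\text{if }c(\omega)=n.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We have $b\in\p$. As $L$ is a field, $v(\tau)\ge v(N\gamma)/2\ge3/2$, so $\tau\in\p^2$. Put
\[
t_y=1+y\gamma=\mat{1+y\tau}{yb}{y\varpi^n}{1}.
\]
Let $T'$ and $T''$ be the unions of the cosets $F^\times t_y$ for $y\in\OF$ and for $y\in\p^{-1}$, respectively. These are the groups $F^\times\OF[\gamma]^\times$ and $F^\times\OF[\gamma/\varpi]^\times$. For $y\in\OF$ we have $t_y\in K_1$ and $\Omega(t_y)=1$, so the integrand is $T'$-invariant.

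We first show that $T\smallsetminus T''$ contributes nothing. Up to a scalar, an element of this set is $t=x+\gamma$ with $x\in\p^2$. Let $E=\mathrm{diag}(1,0)$ and $y\in\p^{-1}$. Then $(1+y\,tE)\,t=t\,(1+y\,Et)$, where
\[
1+y\,tE=\mat{1+y(x+\tau)}{0}{y\varpi^n}{1},\qquad 1+y\,Et=\mat{1+y(x+\tau)}{yb}{0}{1}.
\]
The second matrix lies in $K_1$. The first lies in $K_1t_y$, since it and $t_y$ belong to $\GL_2(\OF)$ and have the same bottom row. Hence $\Phi(t_yt)=\Phi(t)$. Choose $y$ with $\Omega(t_y)\ne1$. The substitution $t\mapsto t_yt$ then shows that the integral over $T\smallsetminus T''$ vanishes.

For $y,y'\in\p^{-1}$ we have
\begin{equation}\label{law}
t_yt_{y'}=(1-yy'N\gamma)\,t_{y''},\qquad y''\equiv y+y'\bmod\OF .
\end{equation}
So $T''/T'\cong\p^{-1}/\OF$, and the integral equals
\[
\frac1{[T:T']}\sum_{y\in\p^{-1}/\OF}\Phi(u_y)\Omega^{-1}(t_y),\qquad u_y=\mat10{y\varpi^n}1 .
\]
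Conjugation by $\mathrm{diag}(\OF^\times,1)$ shows that $\Phi(u_y)$ takes a single value $\Phi_1$ for $y\notin\OF$.

Suppose $c(\omega)<n$. The $u_y$ represent $K_0(\p^{n-1})/K_0(\p^n)$. So $\sum_y\pi(u_y)\phi$ is fixed by $K_1(\p^{n-1})$, and is therefore zero. Thus $\Phi_1=-1/(q-1)$. Since $yy'N\gamma\in\p^{n-1}$, equation \eqref{law} shows that $y\mapsto\Omega(t_y)$ is a nontrivial character of $\p^{-1}/\OF$. The sum is therefore $1+1/(q-1)$.

Suppose $c(\omega)=n$, and let $y\in\p^{-1}\smallsetminus\OF$ and $x\in\OF$. Put $z=1+xy\varpi^n$. The matrices $u_y\left[\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right]$ and $zu_y$ have the same bottom row modulo $\p^n$. Hence $\Phi_1=\omega(z)\Phi_1$ for all $z\in1+\p^{n-1}$. So $\Phi_1=0$ and the sum is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Put $a=a(\Omega)$ and $c=c(\Omega)=\lceil a/e\rceil$. The hypothesis forces $a\ge2$. Write $\OF_L=\OF[\xi]$, with $\xi$ a uniformizer if $e=2$. Take
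\[
\gamma=\begin{cases}
\varpi^c\xi&\text{if $e=1$ and $c(\omega)<a$, or if $e=2$ and $a$ is even},\\
\varpi^c(1+\varpi\xi)&\text{if $e=1$ and $c(\omega)=a$},\\
\varpi^c(1+\xi)&\text{if $e=2$ and $a$ is odd}.
\end{cases}
\]
In each case $\gamma/\varpi$ generates $\p_L^{a-1}$. So $v(N\gamma)=c^*(\Omega)>n$, and $\Omega$ is trivial on $1+\OF\gamma$.

The character $\Omega$ is nontrivial on $(1+\p_L^{a-1})/(1+\p_L^a)$. If $e=2$, the set $1+\p^{-1}\gamma$ maps onto this group. If $e=1$, the group is the product of the images of $1+\p^{a-1}$ and $1+\p^{a-1}\xi$, and we have chosen a factor on which $\Omega$ is nontrivial. So Proposition \ref{newvec} applies. The functional
\[
\phi'\mapsto\int_{T/F^\times}\langle\pi(t)\phi',\tilde\phi\rangle\,\Omega^{-1}(t)\,dt
\]
lies in $\Hom_T(\pi,\Omega)$ and does not vanish at $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eichler}]
Conjugate so that $R_2=M_2(\OF)$ and $R^\times=K_0(\p^n)$. With $c=c(\Omega)$, we have $\varpi^c\xi\in R_1$ and $\varpi^{c-1}\xi\in R_2\smallsetminus R_1$. So all entries of $\varpi^c\xi$ lie in $\p$, and the lower left entry has valuation exactly $n$. Subtract the lower right entry and multiply by a unit. This gives a matrix $\gamma$ of the shape in Proposition \ref{newvec}, with $v(N\gamma)>n$. Moreover $\OF[\gamma]=\OF+\p^c\OF_L$ and $\OF[\gamma/\varpi]=\OF+\p^{c-1}\OF_L$. As $\Omega$ is trivial on $F^\times$ and has conductor $c$, the proposition applies.
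\end{proof}

\section{The unramified torus}\label{sec:unram}

Let $q\ge5$ be odd, $e=1$, $n=2m$ and $1\le c\le m$, so that $r=m-1$. Assume that $K$ is uniform. We will determine $K$ and then exhibit a pair for which it fails.

Only finitely many $\pi$ occur in the argument. The group $K$ fixes a point of the tree, so it normalizes arbitrarily small open subgroups. Multiplying by one of them, we may assume that $K$ is open. Using powers of $\varpi$, we identify every $\gb_s$ with $\gb=\F_q\ii\oplus\F_{q^2}\jj$. We will use the following observation twice.
\begin{equation}\label{line}
\text{On an affine $\F_q$-line in $\F_{q^2}$, the norm takes only $(q+1)/2<q-1$ values.}
\end{equation}

\subsection{Reduction to the stabilizer of the vertex}

\begin{lemma}\label{circle}
Let $m\ge2$. Every regular $\rho$ contains a character of $T$ of conductor $c$, and contains all of them if $c<m$. If $W\subset\sigma^\perp$ for some nonzero $\sigma\in\gb$, then $\sigma\in\F_q\ii$ and $c<m$.
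\end{lemma}

\begin{proof}
Fix $a\in\F_q$, with $a=0$ if $c<m$ and $a\ne0$ if $c=m$. Let $\rho$ be regular, with orbit $\mathcal O_\delta$. This orbit contains some $\beta=a\ii+z\jj$, because $\beta^2=a^2\ii^2+N(z)$. If $c<m$, the first claim is Lemma \ref{free}(3). If $c=m$, the $\psi_\beta|_{T_r}$-eigenspace of $T_r$ in $\rho$ is nonzero and $T$-stable, and all its characters have conductor $m$.

In both cases Lemma \ref{eigen} gives an element $a\ii+z'\jj\in W$ with square $\delta$. As $\delta\in\F_q^\times$ is arbitrary, the norm takes at least $q-1$ values on $\{z:a\ii+z\jj\in W\}$. By \eqref{line}, this set does not lie in a line. So $W\subset\sigma^\perp$ forces $\sigma\in\F_q\ii$, and then $a=0$.
\end{proof}

Thus each $\chi\times\chi^{-1}$ with $c(\chi)=m$ and $\chi(\varpi)=1$ belongs to an $(n,c)$-pair. This also holds for $m=1$, since its $G_1$-fixed space is then the regular representation of $T/T_1$.

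\begin{lemma}\label{split}
Let $m\geq1$, and suppose that in some basis $K$ contains $\iota=\mathrm{diag}(-1,1)$. Then for each unit $u\equiv1\bmod\p^{m-1}$, the group $K$ contains some $\mathrm{diag}(u',1)$ with $u'\equiv u\bmod\p^m$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb P^1(F)$, let $H_\zeta\subset\OF^\times$ be the image of the stabilizer of $\zeta$ in $K$ under the ratio of eigenvalues. By Mackey's formula, $\dim(\chi\times\chi^{-1})^K$ is the number of $K$-orbits on which $\chi|_{H_\zeta}=1$. Let $\zeta_0$ be the point fixed by the upper triangular matrices, so that $-1\in H_{\zeta_0}$.

Suppose some $\chi$ of conductor $m$ is trivial on $H_{\zeta_0}$. Let $\chi'$ agree with $\chi$ on $1+\p$ and be faithful on $\mu_{q-1}$. It has conductor $m$, so it is trivial on some $H_\zeta$. Then $H_\zeta\subset1+\p$. Hence $\zeta\notin K\zeta_0$, and $\chi$ is trivial on $H_\zeta$ too. This gives $\dim(\chi\times\chi^{-1})^K\ge2$, a contradiction.

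By duality, $K$ therefore contains some $h=\left[\begin{smallmatrix}u'&y\\0&1\end{smallmatrix}\right]$ with $u'\equiv u\bmod\p^m$. It then contains $\iota h\iota h^{-1}=\left[\begin{smallmatrix}1&-2y\\0&1\end{smallmatrix}\right]$. As $K$ is closed and $p$ is odd, it contains $\left[\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right]$, and hence $\mathrm{diag}(u',1)$.
\end{proof}

\begin{lemma}\label{vertex}
We have $m\ge2$ and $K\subset G_0$, and $K$ contains an involution.
\end{lemma}

\begin{proof}
Let $\rho$ be a regular representation with $c\text{-}\Ind_{G_0}^G\rho$ supercuspidal. If $m=1$, take instead a cuspidal representation of $\PGL_2(\F_q)$. In both cases $\rho$ contains a character of conductor $c$, and the proof of Lemma \ref{restrict} gives $\dim\rho^{K\cap G_0}=1$.

Now $\rho$ is self-dual of even dimension $(q-1)q^{m-1}$, and a group of odd order has no nontrivial self-dual irreducible representation. So $K\cap G_0$ has a quotient of even order, and contains an involution $\iota$. If $\iota$ is non-split, it fixes only one point of the tree, and so $K\subset G_0$. If $\iota$ is split, it equals $\mathrm{diag}(-1,1)$ in a basis for which $G_0=\PGL_2(\OF)$.

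Let $m\ge2$. If $\iota$ were split, Lemma \ref{split} would give $W\subset\sigma^\perp$ with $\sigma=\mathrm{diag}(1,-1)\notin\F_q\ii$. This contradicts Lemma \ref{circle}.

Let $m=1$, and let $\chi_0$ be the ramified quadratic character with $\chi_0(\varpi)=1$. Put $\pi_1=\chi_0\times\chi_0$ and $\pi_2=\chi_0\mathrm{St}$, both of conductor $2$. As representations of $G_0$,
\[
\pi_1^{G_1}\cong(\chi_0\circ\det)\oplus\pi_2^{G_1}.
\]
The first summand is the eigenline of $\Omega=\chi_0\circ N$, which has conductor $1$. So $\chi_0\circ\det$ is trivial on $K\cap G_0$. By Lemma \ref{split}, $\iota$ is non-split, so $K\subset G_0$. The second summand contains a nontrivial character of $T$, so it too has a $K$-fixed vector. Hence $\dim\pi_1^K\ge2$, a contradiction.
\end{proof}

By Lemma \ref{restrict}, $\pi^K=\rho^K$ for every regular $\rho\subset\pi$. We may therefore replace $K$ by $KG_m$, work modulo $G_m$, and apply Proposition \ref{trace}.

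\subsection{The structure of a uniform subgroup}

Write $\bar K$ and $\bar T$ for the images of $K$ and $T$ in $\PGL_2(\F_q)$.

\begin{lemma}\label{tame}
We have $c<m$, $W=\F_{q^2}\jj$, $\bar K=\bar T$ and $[K\cap G_1:G_m]=q^r$.
\end{lemma}

\begin{proof}
Let $k\in K$ be nontrivial of order prime to $p$. Such elements exist by Lemma \ref{vertex}. The fixed space of $k$ in $\gb$ is a line $\F_q\sigma$, with $\sigma$ nondegenerate. By Proposition \ref{trace}(2), the map $1-k$ is injective, hence bijective, on $W$. So $W\subset(1-k)\gb=\sigma^\perp$. By Lemma \ref{circle}, $c<m$ and $\sigma\in\F_q\ii$. Hence $k$ maps into $\bar T$.

The same lemma shows that $W$ spans $\F_{q^2}\jj$ over $\F_q$. So $\bar K$ normalizes $\bar T$ and has order prime to $p$. Its elements lift to elements of order prime to $p$, so $\bar K\subset\bar T$.

Summing Proposition \ref{trace}(1) over $\delta$ gives
\[
|W|-1=(q-1)\,|\bar K|\cdot q^{1-r}[(K\cap G_1)G_r:G_r].
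\]
The last factor is a power of $p$, so it equals $1$. Thus $|W|$ is a power of $q$, and $|W|>q$ because $|\bar K|\ge2$. It follows that $|W|=q^2$ and $|\bar K|=q+1$. Finally, $[K\cap G_r:G_m]=q^3/|W|=q$.
\end{proof}

\begin{proposition}\label{structure}
There is $g\in G_1$ with $K=gTg^{-1}G_m$.
\end{proposition}

\begin{proof}
The conclusions of Lemma \ref{tame} and the hypothesis of Proposition \ref{trace} are invariant under conjugation by $G_1$. By the Schur--Zassenhaus theorem, we may thus assume that $K$ contains the subgroup $C\subset T$ of order $q+1$. Let $\iota\in C$ be the image of $\ii$, and put $P=K\cap G_1$.

For $1\le s\le r$, let $V_s\subset\gb$ be the image of $P\cap G_s$. It is the sum of $V_s^+\subset\F_q\ii$ and $V_s^-\subset\F_{q^2}\jj$. Since $C$ acts on $\F_{q^2}\jj$ through $\mu_{q+1}$, which generates the ring $\F_{q^2}$, the space $V_s^-$ is either zero or all of $\F_{q^2}\jj$. Also $V_r^-=0$. If every $V_s^-$ vanishes, then $\iota$ centralizes $P$, so $P\subset T_1G_m$. Equality then follows by comparing orders, and we are done.

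Otherwise let $s<r$ be maximal with $V_s^-\ne0$. Take $h\in P$ of level $s$ with leading term $\jj/2$, and put $k=h\iota h^{-1}\iota$. Then $k\in P$ has leading term $\jj$, and $\iota k\iota=k^{-1}$. We apply \eqref{traceid} to $k$ and $\beta=\jj$.

The group $C$ acts simply transitively on $W\cap\mathcal O_1$, so the cosets $g$ with $g^{-1}\beta\in W$ correspond to $G_\beta/PG_r$. The centralizer of $k$ in $G_\beta$ maps onto $G_\beta/G_1$. So \eqref{traceid} says that $(q-1)\Sigma=0$, where
\[
\Sigma=\sum_{\substack{g\in G_1/PG_r\\ g^{-1}kg\in PG_r}}\lambda_\beta(g^{-1}kg).
\]

Conjugation by $\iota$ inverts both $k$ and $\lambda_\beta$. Hence $g\mapsto\iota g\iota$ preserves the index set and the summand. Modulo $2\Z[\mu_p]$, only the fixed cosets contribute. A fixed coset has odd cardinality, so it contains an element $t$ commuting with $\iota$, that is, $t\in T_1$.

If $t$ has level $l$, then $k^{-1}t^{-1}kt$ has level $s+l$, with leading term in $\F_q^\times\ii\jj$. If $s+l<r$, the maximality of $s$ shows that $t^{-1}kt\notin PG_r$. If $s+l\ge r$, then $t^{-1}kt\in PG_r$, and $\lambda_\beta(t^{-1}kt)=1$ because $\ii\jj\perp\jj$. Therefore
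\[
\Sigma\equiv[T_{r-s}:T_{r-s}\cap PG_r]\equiv1\bmod 2\Z[\mu_p],
\]
contradicting $\Sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unram}]
The statement for odd $n$ follows from Lemma \ref{eigen}. For even $n$, let $K$ be as above. Multiplying $g$ on the right by an element of $T_1$, we may assume $g=1+z\jj$ with $l=v(z)\ge1$. Then $[g,T_s]\subset G_{s+l}$ for $s\ge0$. Since $c<m$, every regular $\rho$ contains every $\Omega$ of conductor $c$. There are three cases.

\emph{Case 1: $r-l<c-1$.} Then $T_{c-1}\subset K$. As $\Omega$ is nontrivial on $T_{c-1}$, we get $\ell(\pi^K)=0$.

\emph{Case 2: $r-l\ge\max(c-1,1)$.} Fix $\Omega$. For $t=1+y\ii\in T_{r-l}$, the element $gtg^{-1}=[g,t]t$ lies in $K$. Here $[g,t]\in G_r$ has image $-2y\ii z\jj$ in $\gb_r$. So $gtg^{-1}$ acts on the $\beta$-component of $\phi_\Omega$ by $\psi_\beta([g,t])\Omega(t)$. For some $\beta\in\F_{q^2}\jj$ with $\beta^2=\delta(\pi)$, this scalar must equal $1$ for all $t$. That determines $\tr(\beta\,\ii z\jj)$, and so confines $\beta$ to an affine line depending only on $\Omega$. But $\delta(\pi)\in\F_q^\times$ is arbitrary, contradicting \eqref{line}.

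\emph{Case 3: $l=r$ and $c=1$.} Take $\beta=y\jj$ with $y\in\F_{q^2}^\times$, and a regular $\rho$ containing $\psi_\beta$. By Lemma \ref{free}, $\rho_\beta$ contains a $T_1$-fixed unit vector $w$, and $\phi_\Omega=\sum_{t\in T/T_1}\Omega(t)^{-1}\pi(t)w$. The line $\pi^K$ is spanned by $\pi(g)\phi_1$, where $\phi_1$ is the same sum for the trivial character. Identify $T/T_1$ with $\mu_{q+1}$ by $t\mapsto t/\bar t$, and let $b\in\F_{q^2}$ be the reduction of $\varpi^{-r}y\bar z$. Then
\[
\ell(\pi(g)\phi_1)=\sum_{u\in\mu_{q+1}}\Omega(u)\,\psi(\mathrm{Tr}(ub)).
\]
Choose $\Omega$ quadratic, and choose $y$ so that $b$ is not a square in $\F_{q^2}$. The substitution $u\mapsto u^{-1}\bar b/b$ multiplies the sum by $\Omega(b^{q-1})=-1$, so the sum is zero.

In every case $K$ fails for some $(n,c)$-pair.
\end{proof}

\section{The ramified torus at the critical conductor}\label{sec:ram}

Let $p\ge5$, $e=2$, $c\ge2$ and $n=2c+1$. Then $r=c-\frac12$ and $G_{r+}=G_c$. For $s\in\Z$, the space $\gb_s$ is the line spanned by $\varpi^s\jj$. For $s\in\frac12+\Z$, it is a plane, the sum of the two \emph{nilpotent lines} spanned by multiples of $\ii(1\pm\jj)$. The group $G_0/G_{0+}$ is dihedral of order $2(q-1)$. Its rotations $u\in\F_q^\times$ act on the nilpotent lines by $u^{\pm1}$. Its reflections interchange these lines, and each reflection fixes a nondegenerate vector.

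Assume that a uniform subgroup exists. Each $\mathcal O_\delta$ has $q-1\geq4$ elements, so it contains one with nonzero $\ii$-component. Hence every regular $\rho$ contains a character of conductor $c$. Intersect the uniform subgroup with $G_0$ and multiply it by $G_c$. By Lemma \ref{restrict}, we obtain a group $K$ with $G_c\subset K\subset G_0$ and the following property. For every regular $\rho$, the space $\rho^K$ is a line that is not orthogonal to any $T$-eigenvector of conductor $c$ in $\rho$.

\begin{lemma}\label{small}
We have $K\cap G_{c/2}=G_c$.
\end{lemma}

\begin{proof}
The group $G_{c/2}/G_c$ is abelian. Its characters are $\psi_X(1+Y)=\psi(\tr XY)$, for $X\in\g_{-r}/\g_{(-c/2)+}$. Let $M$ be the group of $X$ that annihilate $K\cap G_{c/2}$.

Suppose the image of $X$ in $\gb_{-r}$ is nondegenerate and has nonzero $\ii$-component. Some regular $\rho$ contains $\psi_X$. The sum of the eigenspaces indexed by the $T$-orbit of $X$ is $T$-stable, and its characters have conductor $c$. So $M$ meets the $T$-orbit of $X$.

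Now $T$ fixes $F\ii$, and multiplies $z\jj$ by $t/\bar t\equiv\pm1\bmod\p_L$. Hence $M$ contains every $a\ii$ of valuation $-r$, and therefore all of $F\ii\cap\g_{-r}$. Given $z\jj\in\g_{-r}$, we can choose $a$ so that $X=a\ii+z\jj$ is as above, because $q\geq5$. It follows that $M$ contains an element with the same leading term as $z\jj$. By successive approximation, $M$ is the whole character group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
By Lemma \ref{small}, $W=\gb_{-r}$, and Proposition \ref{trace}(1) gives $[K:G_c]=(q-1)q^{c-1}$. So $P=(K\cap G_{0+})/G_c$ has order $q^{c-1}$, and the image $\bar K$ of $K$ in $G_0/G_{0+}$ has order $q-1$.

For $0<s<c$, let $V_s\subset\gb_s$ be the image of $K\cap G_s$. It vanishes for $s\ge c/2$. Suppose $V_l\ne0$ for an integer $l$, and $V_s\ne0$ for a non-integer $s$. Take $s$ maximal. Then $s+l<c$, and $V_{s+l}\supset[V_l,V_s]\ne0$, which is impossible. So only one kind of index occurs.

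If the indices are integers, then $|P|\le q^{\lceil c/2\rceil-1}<q^{c-1}$. So they are not integers. Then $[V_s,V_s]\subset V_{2s}=0$, so each $V_s$ lies in a line, and $|P|\le q^{\lfloor c/2\rfloor}$. This forces $c=2$, with $P\cong V_{1/2}$ a line.

By Proposition \ref{trace}(2), $\bar K$ contains no reflection. So it is the group of rotations, and $V_{1/2}$ is a nilpotent line. For $v(X)\ge\frac12$ we have $(1+X)^p\in(1+pX)G_2$, since $p\geq5$. Applying this to a nontrivial element of $P$, and using Lemma \ref{small}, we get $v(p)>1$. Hence $G_{1/2}/G_2$ has exponent $p$.

Let $\beta=\varpi^{-2}\ii$, so that $G_\beta=\langle\ii\rangle\ltimes G_{1/2}$. Let $\rho$ be regular and contain $\psi_\beta$. The characters of $G_1/G_2$ over $\psi_\beta$ correspond to
\[
X_x=\beta+x\varpi^{-1}\jj,\qquad x\in\F_q .
\]
The group $P$ permutes them simply transitively. Since $\dim\rho_\beta=q$, their eigenspaces in $\rho$ are lines. The group $T_{1/2}$ fixes each $X_x$, and $\ii$ interchanges $X_1$ and $X_{-1}$.

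Let $k\in P$ carry $X_1$ to $X_{-1}$, and let $w$ span the $X_1$-eigenline. Then $\rho(\ii)w=\vartheta\rho(k)w$ for a scalar $\vartheta$. The vectors $w\pm\rho(\ii)w$ are $T$-eigenvectors of conductor $2$. For $\phi\in\rho^K$,
\[
\langle\phi,w\pm\rho(\ii)w\rangle=(1\pm\bar\vartheta)\langle\phi,w\rangle .
\]
So $\vartheta\ne\pm1$. On the other hand, $\vartheta^2$ is an eigenvalue of $(k^{-1}\ii)^2\in G_{1/2}$, so $\vartheta^{2p}=1$.

For $u\in\F_q$, let $\mu_u$ be the character of $G_\beta$ that is trivial on $\ii$ and equals $\psi_{u\ii^{-1}}$ on $G_{1/2}$. Twisting $\rho_\beta$ by $\mu_u$ gives another regular representation, and replaces $\vartheta$ by $\vartheta\mu_u(k)^{-1}$. The leading term of $k$ has nonzero $\ii$-component, so $\mu_u(k)$ runs over all $p$-th roots of unity. Some twist therefore has $\vartheta=\pm1$, a contradiction.
\end{proof}

\section{Test vectors above the critical conductor}\label{sec:above}

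Assume the hypotheses of Theorem \ref{above}. By Lemma \ref{eigen}, we may assume $r\in\frac1e\Z$. If $e=2$, fix one $\kappa\in L\jj$ with $v(\kappa)=-r$. If $e=1$, fix two such elements, one with $\kappa^2$ a square and one with $\kappa^2$ a non-square. Let $\sigma$ and $S$ be attached to $\kappa$ as in Lemma \ref{free}. The list of subgroups is
\[
g_u\,SG_{r+}\,g_u^{-1},\qquad g_u=1+u\kappa^{-1}\in G_r,
\]
where $u$ runs over lifts of a basis of $\F_q$ over $\F_p$.

Put $K=SG_{r+}$. If $F[\sigma]$ is split, then $K$ is conjugate to the image of $K_0(\p^n)$. If it is a field, then $K$ contains a non-split torus. In both cases $\dim\pi^K\le1$.

\begin{lemma}\label{component}
Let $(\pi,\Omega)$ be an $(n,c)$-pair. For one of the chosen $\kappa$, the space $\pi^K$ is spanned by a nonzero vector $\phi$ with the following properties. All its components lie in spaces $\pi_\beta$ with $\beta$ coming from $F\ii+F\kappa$, and $\ell$ is nonzero on one of these components.
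\end{lemma}

\begin{proof}
Suppose first that $n>c^*(\Omega)$, so that $\Omega$ is trivial on $T_r$. By Lemma \ref{eigen}, $\pi_\beta\ne0$ for some $\beta$ coming from $L\jj$. The group $T$ is transitive on the $\beta$ of this kind with a given square. So we may assume $\beta\in\F_q^\times\kappa$ for one of the chosen $\kappa$.

By Lemma \ref{free}, there is a nonzero $S_{0+}$-fixed vector $w\in\pi_\beta$, and $\phi=\sum_{h\in S/S_{0+}}\pi(h)w$ is a $K$-fixed vector with $\beta$-component $w$. The $S$-conjugates of $\kappa$ lie in $F\ii+F\kappa$.

We claim that $\langle\pi(t)w,w\rangle=0$ for $t\in T\smallsetminus T_r$. If $t\notin T_{0+}$, then $t$ moves $\beta$. Otherwise take $h$ as in Lemma \ref{free}(1). Since $h$ fixes $w$,
\[
\langle\pi(t)w,w\rangle=\langle\pi(hth^{-1})w,w\rangle=\psi_\beta([h,t])\langle\pi(t)w,w\rangle ,
\]
which proves the claim. Hence $\int_T\langle\pi(t)w,w\rangle\Omega^{-1}(t)\,dt=\mathrm{vol}(T_r)\langle w,w\rangle\ne0$, and so $\ell(w)\ne0$.

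Now let $(e,n,c)=(2,3,1)$. Then $\gb_{-r}$ comes from $F\ii+F\kappa$, and $S_{0+}\subset G_{r+}$. The group $S/S_{0+}$ acts simply transitively on $\mathcal O_{\delta(\pi)}$. By Lemma \ref{eigen}, there are $\beta$ and $w\in\pi_\beta$ with $\ell(w)\neq0$. Define $\phi$ by the same sum as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
Let $\phi$ be as in Lemma \ref{component}. The functional $\ell$ kills $\pi_\beta$ unless $\psi_\beta|_{T_r}=\Omega|_{T_r}$. This condition determines the $\ii$-component $\beta'$ of $\beta$. Since also $\beta^2=\delta(\pi)$, only the components of $\phi$ at $\beta_\pm=\beta'\pm b\kappa$ can contribute to $\ell$, for some $b\in\F_q$. Choose the sign of $b$ so that the $\beta_+$-component $w$ has $\ell(w)\ne0$. If $b=0$, then $\ell(\pi(g_u)\phi)=\ell(w)\ne0$.

Let $b\ne0$. The involution $\ii$ normalizes $K$, so $\pi(\ii)\phi=\pm\phi$. It also interchanges $\beta_+$ and $\beta_-$. So the $\beta_-$-component of $\phi$ is $\pm\pi(\ii)w$. Since $\Omega(\ii)=\pm1$ and $\psi_{\beta_\pm}(g_u)=\psi(\pm2ub)$, we get
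\[
\ell(\pi(g_u)\phi)=\big(\psi(2ub)\pm\psi(-2ub)\big)\,\ell(w).
\]
For some $u$ in our basis, $\psi(2ub)$ is a primitive $p$-th root of unity. As $p$ is odd, the right side is then nonzero.
\end{proof}

\section{A central-value formula}\label{sec:global}

We return to the global setting and assume \eqref{hyp}. Let $v$ be a non-split finite place with $0<c(\Omega_v)<c(\pi_v)$. Then $2\le c(\pi_v)<c^*(\Omega_v)$, so $D_v$ is split by Theorem \ref{below}. Let $\phi_v$ be the test vector of that theorem. Let $f_v$ be the characteristic function of the corresponding compact subgroup, divided by its volume. At every other place take $\phi_v$ and $f_v$ as in \cite[\S7]{FMP}. Put $\phi=\bigotimes_v\phi_v$.

\begin{proof}[Proof of Theorem \ref{global}]
The argument of \cite[\S7]{FMP} inserts $\prod_vf_v$ into the spectral identity of Jacquet and Chen \cite{JC}. At a jointly ramified non-split place, it uses the test function only through the number
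\[
\tilde J_{\pi_v}(f_v)=\langle\pi_v(f_v)\phi_{\Omega_v},\phi_{\Omega_v}\rangle ,
\]
where $\phi_{\Omega_v}$ is a unit eigenvector. At the new places, $\pi_v(f_v)$ is the orthogonal projection onto $\C\phi_v$. So this number is $|\langle\phi_v,\phi_{\Omega_v}\rangle|^2/\langle\phi_v,\phi_v\rangle$, which is the integral \eqref{period}.

Since the central character is trivial, we have $\gamma=\varpi_v^{c(\Omega_v)}\xi$. The index in \eqref{period} is then $e_vq_v^{c(\Omega_v)}/L(1,\eta_v)$. Hence
\[
\tilde J_{\pi_v}(f_v)=q_v^{-c(\Omega_v)}\,\frac{L(1,1_{F_v})L(1,\eta_v)}{e_v}.
\]
This is the value obtained in \cite[\S6]{FMP} for $2\le c(\pi_v)\le c(\Omega_v)$. The new places lie in $S_0\cap S(\pi)\cap S(\Omega)$, as those places do. They therefore contribute the same factor, and the formula follows.
\end{proof}

\begin{thebibliography}{BHKO}

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

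\bibitem[BHKO]{BHKO} A. Burungale, W. He, S. Kobayashi and K. Ota, \emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing}, arXiv:2408.13932.

\bibitem[CST]{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014), 2523--2572.

\bibitem[Cas]{Cas} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973), 301--314.

\bibitem[FMP]{FMP} D. File, K. Martin and A. Pitale, \emph{Test vectors and central $L$-values for $\GL(2)$}, Algebra Number Theory 11 (2017), 253--318; arXiv:1310.1765.

\bibitem[GP]{GP} B. H. Gross and D. Prasad, \emph{Test vectors for linear forms}, Math. Ann. 291 (1991), 343--355.

\bibitem[Hen]{Hen} G. Henniart, \emph{Sur l'unicit\'e des types pour $\GL_2$}, appendix to a paper of C. Breuil and A. M\'ezard, Duke Math. J. 115 (2002), 205--310.

\bibitem[Hu]{Hu} Y. Hu, \emph{Test vectors for Waldspurger's period integral and application to the mass equidistribution on nonsplit torus}, arXiv:1608.06106.

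\bibitem[HN]{HN} Y. Hu and P. D. Nelson, \emph{New test vector for Waldspurger's period integral, relative trace formula, and hybrid subconvexity bounds}, arXiv:1810.11564.

\bibitem[HSY]{HSY} Y. Hu, J. Shu and H. Yin, \emph{Waldspurger's period integral for newforms}, arXiv:1907.11428.

\bibitem[JC]{JC} H. Jacquet and N. Chen, \emph{Positivity of quadratic base change $L$-functions}, Bull. Soc. Math. France 129 (2001), 33--90.

\bibitem[MW]{MW} K. Martin and D. Whitehouse, \emph{Central $L$-values and toric periods for $\GL(2)$}, Int. Math. Res. Not. (2009), 141--191.

\bibitem[Sai]{Sai} H. Saito, \emph{On Tunnell's formula for characters of $\GL(2)$}, Compositio Math. 85 (1993), 99--108.

\bibitem[Sta]{Sta} A. Stasinski, \emph{The smooth representations of $\GL_2(\mathcal O)$}, arXiv:0807.4684.

\bibitem[Tun]{Tun} J. B. Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. 105 (1983), 1277--1307.

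\bibitem[Vat]{Vat} V. Vatsal, \emph{Test vectors for some ramified representations}, arXiv:1806.07856.

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985), 173--242.

\end{thebibliography}

\end{document}
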